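# Low-like basis theorems on trees and the first-order strength of the tree theorem for pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the $\ll^2$-basis theorems of Ikari and Yokoyama from the integers to the binary tree. For the Erdős–Moser theorem with arbitrarily many colours we also lower the base theory from $\mathrm I\Sigma^0_2$ to $\mathrm B\Sigma^0_2$. We show that the tree theorem for pairs with arbitrarily many colours has first-order part exactly $\mathrm B\Sigma_3$. The two-colour tree theorem, unlike $\mathsf{RT}^2_2$, is not $\Pi^1_1$-conservative over $\mathrm B\Sigma^0_2$, or even over $\mathrm I\Sigma^0_2$. This answers two questions of Patey.

## 1. Introduction

Write $X\ll^2Z$ if every infinite $\Delta_2(X)$ binary tree has a $\Delta_2(Z)$ path. The *$\ll^2$-basis theorem* for a problem says: if $X\ll^2Z$, then every $X$-computable instance has a $\Delta_2(Z)$ solution $Y$ with $X\oplus Y\ll^2Z$.

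An *embedding* is a map $\iota:2^{<\mathbb N}\to2^{<\mathbb N}$ with $u\preceq u'\iff\iota(u)\preceq\iota(u')$. A colouring $f$ of the pairs $\sigma\prec\tau$ is *fallow* on a set if $f(\sigma,\rho)\in\{f(\sigma,\tau),f(\tau,\rho)\}$ for all $\sigma\prec\tau\prec\rho$ in that set. We consider three principles.

- $\mathsf{TT}^2_k$, the tree theorem for pairs [CHM]: every $k$-colouring of comparable pairs is constant on the range of an embedding.
- $\mathsf{TEM}_k$: every such colouring is fallow on the range of an embedding.
- $\mathsf{HL}_k$: the Halpern–Läuchli theorem for one finitely branching tree (see §5).

The subscript $<\infty$ means "for all $k$". Colouring by lengths and following one branch shows that $\mathsf{TT}^2_k$ implies $\mathsf{RT}^2_k$, and that $\mathsf{TEM}_{<\infty}$ implies the fallow Erdős–Moser theorem $\mathsf{EM}_{<\infty}$.

### Previous results

Ikari and Yokoyama [IY] proved the $\ll^2$-basis theorem for $\mathsf{RT}^2_2$ and $\mathsf{EM}_{<\infty}$ in $\mathrm I\Sigma^0_2$, and for $\mathsf{RT}^2_{<\infty}$ in $\mathrm B\Sigma^0_3$. The corresponding $\Pi^1_1$-conservation theorems are due to Cholak–Jockusch–Slaman [CJS], Towsner–Yokoyama [TY] and Slaman–Yokoyama [SY].

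Hwang [Hw] has since proved that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$. Patey [P] proved the same for the Ordered Variable Word theorem, and hence for the tree theorem for singletons.

For pairs on trees, Le Houérou and Patey [LHP] proved $\forall\Pi^0_4$-conservation over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$, both for $\mathsf{TT}^2_2$ and for the Carlson–Simpson lemma $\mathsf{CSL}^1_2$, which implies it. Patey asks whether these two principles are $\Pi^1_1$-conservative over that theory [P, Questions 4.1 and 4.2].

### New results

**Theorem A.** $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ proves the $\ll^2$-basis theorem for $\mathsf{TEM}_{<\infty}$, $\mathsf{EM}_{<\infty}$ and $\mathsf{HL}_{<\infty}$. The theory $\mathsf{WKL}_0+\mathsf{RT}^2_2+\mathsf{TEM}_{<\infty}+\mathsf{HL}_{<\infty}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$.

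**Theorem B.**

1. $\mathsf{RCA}_0+\mathrm B\Sigma^0_3$ proves the $\ll^2$-basis theorem for $\mathsf{TT}^2_2$. Also, $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ proves it for every $X$ for which $\mathrm I\Sigma_2(X)$ fails.
2. $\mathsf{WKL}_0+\mathsf{TT}^2_{<\infty}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm B\Sigma^0_3$.
3. Every $\Pi^1_1$ consequence of $\mathsf{WKL}_0+\mathsf{TT}^2_2$ is provable in $\mathsf{RCA}_0+\mathrm B\Sigma^0_2+(\mathrm I\Sigma^0_2\to\mathrm B\Sigma^0_3)$.

The conservation results in A and B(2) are exact, since $\mathsf{RT}^2_2$ implies $\mathrm B\Sigma^0_2$ and $\mathsf{RT}^2_{<\infty}$ implies $\mathrm B\Sigma^0_3$ [Hi].

The last axiom in B(3) cannot be dropped. Let $\mathrm C\Sigma^0_3$ be the cardinality scheme of Seetapun and Slaman (see [BCWWY]), in the following form for $\Sigma^0_3$ formulas $\varphi$:
$$\forall x\,\exists y<a\ \varphi(x,y)\ \to\ \exists y<a\ \exists x\ne x'\,\big(\varphi(x,y)\wedge\varphi(x',y)\big).$$

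**Theorem C.** $\mathsf{RCA}_0+\mathsf{TT}^2_2$ proves $\mathrm C\Sigma^0_3$. Consequently $\mathsf{TT}^2_2$ and $\mathsf{CSL}^1_2$ have a $\Pi_5$ consequence that is not provable in $\mathsf{RCA}_0+\mathrm I\Sigma^0_2$.

So both of Patey's questions have negative answers, and the level $\Pi^0_4$ in [LHP] is optimal. The exact first-order part of $\mathsf{TT}^2_2$ lies between the bounds in B(3) and C. We do not determine it.

The positive results use first-jump control [CJS], Shore blocking, and the coded models of [FKWY, IY]. The bounded embeddings in Proposition 4.2 resemble the Graham–Rothschild trees of [LP, P]. Our proofs also recover the main theorem of [IY] and Hwang's theorem, for which we claim no novelty. We know [Hw] only through [P], so our blocking argument may overlap with Hwang's.

**Notation.** In a model $M$, "finite" means coded in $M$. For a tree $T$, $T_n$ is its $n$th level. We write $[\sigma]$ for the set of nodes extending $\sigma$, including $\sigma$, and $[Q]=\bigcup_{\sigma\in Q}[\sigma]$. When $h$ belongs to an unbounded set $H$, its successor in $H$ is $h^+$.

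## 2. Proof of Theorem C

**Lemma 2.1.** Any $m$ finite antichains of strings, each of size at least $m$, have pairwise incomparable representatives.

*Proof.* Choose a longest string in their union to represent an antichain containing it. Each other antichain has at most one member comparable with this string. Delete those members and use induction. ∎

Work in a model of $\mathsf{RCA}_0+\mathsf{TT}^2_2$. It satisfies $\mathrm B\Sigma^0_2$. Suppose the scheme fails for $a$ and
$$\varphi(x,y)\equiv\exists w\,\forall t\,\theta(x,y,w,t),\qquad\theta\in\Sigma_1(X).$$
The $\Delta_2(X)$ sets form a model of $\mathsf{RCA}_0^*$. We define a colouring $g$ of strings inside that model.

For $y<a$, let $x_{y,s}$ be the first coordinate of the least $\langle x,w\rangle\le s$ with $\forall t\le s\ \theta(x,y,w,t)$, if there is one. We claim:

$(*)$ For every $x$ there is $y<a$ such that $x_{y,s}=x$ for all large $s$.

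Choose $y<a$ and $w$ with $\forall t\,\theta(x,y,w,t)$. Every smaller pair $\langle x',w'\rangle$ with $x'\ne x$ fails at some $t$, and $\mathrm B\Sigma^0_2$ bounds these $t$. This proves $(*)$.

Let $m(n)$ be the least stage greater than $n$ by which $X'\cap[0,n)$ has been enumerated. Let $H$ be the set of iterates of $m$ starting from $0$. It is $\Delta_2(X)$. It is unbounded, because below each bound there is a longest sequence of iterates.

For $h\in H$, consider those $y<a$ for which $x_{y,h}$ codes an antichain of $2a$ strings of length at most $h$. List each such antichain twice and apply Lemma 2.1. This gives members $\sigma^0_{y,h},\sigma^1_{y,h}$ of each, all pairwise incomparable. Take the least such choice. For $h\le|\tau|<h^+$, put $g(\tau)=1$ if $\tau$ extends some $\sigma^1_{y,h}$, and $g(\tau)=0$ otherwise.

By the limit lemma, $g=\lim_sg_s$ for an $X$-computable sequence of 2-colourings. Apply $\mathsf{TT}^2_2$ to $f(\sigma,\tau)=g_{|\tau|}(\sigma)$. We get the range $S$ of an embedding on which $f$, and hence $g$, has a constant value $i$.

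Fix an antichain $F\subseteq S$ of size $2a$. Let $p(n)$ be the least $n'$ such that every member of $F$ has an extension in $S$ with length in $[n,n']$. The function $p$ is total, nondecreasing and $S$-computable.

By $(*)$ there is $y$ such that $x_{y,h}$ codes $F$ for all large $h\in H$. For such $h$, the node $\sigma^{1-i}_{y,h}\in F$ has no extension in $S$ with length in $[h,h^+)$. Thus $p(h)\ge h^+$. If $n$ is large and $h\le n<h^+$, it follows that
$$p(p(n))\ge p(h^+)\ge m(h^+).$$
So $X'$ is $\Delta_1(X\oplus S)$, and therefore exists as a set.

Now $\mathrm B\Sigma^0_2$ with parameter $X'$ bounds witnesses $w$ for all $x\le a$. Then $\mathrm I\Sigma_1(X')$ gives a coded injection from $a+1$ into $a$, a contradiction. This proves $\mathrm C\Sigma^0_3$.

For the second assertion we recall the standard model of $\mathrm I\Sigma_2$ in which the scheme fails. Take a nonstandard element $a$ of a model of PA, and let $K$ consist of the elements $\Sigma_3$-definable from $a$. By the Paris–Kirby theorem [HP, Chapter IV], $K$ is a $\Sigma_3$-elementary submodel and satisfies $\mathrm I\Sigma_2$.

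Let $\varphi(x,y)$ say that $x$ is the first coordinate of the least number satisfying the $y$th $\Pi_2$ formula with parameter $a$. Over $\mathrm I\Sigma_2$ this is $\Sigma_3$. Each $y$ determines at most one $x$, and each $x\in K$ is determined by a standard $y$. The corresponding instance of the scheme, universally quantified over $a$, is a $\Pi_5$ sentence false in $K$. With its $\Delta_1$-definable sets, $K$ satisfies $\mathsf{RCA}_0+\mathrm I\Sigma^0_2$. ∎

## 3. Tools for jump control

In §§3–6, fix $(M,\mathcal N)\models\mathsf{WKL}_0^*$. This theory has $\Delta^0_1$-comprehension, $\Delta^0_1$-induction, $\mathrm B\Sigma^0_1$, exponentiation and weak König's lemma, but $\mathrm I\Sigma^0_1$ may fail. Recursion and König's lemma are available when the values are bounded in advance by a function in $\mathcal N$. All numbers, including the number $k$ of colours, may be nonstandard.

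Call $X$ *tame* if every $\Sigma_1(X)$-definable set belongs to $\mathcal N$. In that case all $\Delta_2(X)$ sets belong to $\mathcal N$, and the $X$-computable sets form a model of $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$. In particular, primitive recursive functions are total in $M$.

Fix a tame $X$. A *tame solution* of a problem is a solution $G$ such that $X\oplus G$ is tame.

We use effectively coded models [IY, §2.3; FKWY, §4], chosen low over $X$ by the formalized low basis theorem [HP, Theorem I.3.8].

**Fact 3.1.** There is a tame $W=(W_e)_{e\in M}$ with $W_0=X$ and the following property. If a $\Pi_1(X\oplus W_e)$ condition on a set has an infinite tree of finite approximations, then it is satisfied by some $W_{e'}$. The index $e'$ is primitive recursive in $e$, the formula and its number parameters.

The tree is infinite whenever some member of $\mathcal N$ satisfies the condition. As a special case, uniformly computable operations on the $W_e$ act primitive recursively on indices.

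**Lemma 3.2 (descent).** Let $D\ne\emptyset$ and $r:D\to M$ belong to $\mathcal N$. Let $\beta$ be a nondecreasing primitive recursive function, possibly with parameters. There is $q\in D$ such that no $q'\in D$ with $q'\le\beta(q)$ has $r(q')<r(q)$.

*Proof.* Fix $p\in D$. The sequence of iterates $(\beta^{(j)}(p))_{j\le r(p)}$ is finite, since $M\models\mathrm I\Sigma_1$. By bounded induction in $\mathcal N$, there is a greatest $j\le r(p)$ for which some $q\in D$ satisfies $q\le\beta^{(j)}(p)$ and $r(q)\le r(p)-j$. This $q$ works. ∎

**Lemma 3.3 (iteration).** Suppose a set of states, each with a height, and a transition relation are $\Sigma^0_1$ in $\mathcal N$. Suppose every state has successors of arbitrarily large height. Then every state begins a run in $\mathcal N$, with witnesses for its transitions, whose heights increase and form an unbounded set $H\in\mathcal N$.

*Proof.* Extend a finite history by the least witnessed transition whose new height exceeds the code of that history. The histories obtained in this way are pairwise comparable and form a set in $\mathcal N$. Given a large $t$, take the longest one with code at most $t$. After two more steps the height exceeds $t$. So the heights are unbounded, and the run is $\Delta^0_1$. ∎

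Let $T$ be a tree without leaves whose levels are finite and $X$-computably given. Let $(\varphi_e)$ be a universal enumeration of the $\Sigma_1(X)$ formulas in variables $E,P,j$, with number parameters coded into $e$. Let $\varphi_0$ say $E\ne\emptyset$.

For $R\subseteq T$, the *type* $\mathrm{tp}_h(R)$ is the set of tuples $(e,j,P,Q)$ with $e,j\le h$, $P\subseteq T_{\le h}$ and $Q\subseteq T_h$ such that
$$\varphi_e(E,P,j)\text{ holds for some finite }E\subseteq R\cap[Q].$$
We use the following immediate properties.

- Types are monotone in $R$, and their size is bounded in terms of $h$.
- The condition $|\mathrm{tp}_h(R)|\le j$ is $\Pi_1(X\oplus R)$.
- The types of finite sets and of the $W_e$ can be computed uniformly in $\mathcal N$.
- Equality of types is preserved by intersection with $[Q]$, for $Q\subseteq T_h$.

A sequence $(Y_h)_{h\in H}\in\mathcal N$, with $H$ unbounded, is *reflecting* if each $Y_h$ consists of nodes with lengths in $[h,h^+)$ and
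$$\mathrm{tp}_h(Y_h)=\mathrm{tp}_h(Y_{\ge h}),\qquad\text{where }Y_{\ge h}=\bigcup_{h'\ge h}Y_{h'}.$$

**Lemma 3.4 (extraction).** Let $(Y_h)$ be reflecting. Let $(Q_h)_{h\in H}\in\mathcal N$ satisfy $\emptyset\ne Q_h\subseteq T_h$ and $Q_{h^+}\subseteq[Q_h]$. Let $\mathcal K$ be an $X$-computable family of finite sets. Call $E\subseteq[Q_h]$ an *$h$-extension* of $F$ if $E$ meets $[v]$ for every $v\in Q_h$ and $F\cup E\in\mathcal K$.

Suppose that, however the earlier choices were made, we can choose an $h$-extension $E_h\subseteq Y_h$ of $F_h=\bigcup_{h'<h}E_{h'}$. Then the choices can be made so that $X\oplus G$ is tame, where $G=\bigcup_hE_h$.

*Proof.* Write the jump in normal form:
$$e\in(X\oplus G)'\iff\exists t\ \psi(e,t,G\cap T_{\le t}),$$
with $\psi$ computable in $X$. For finite $F$, let $J_h(F)$ be the set of $e<h$ such that $\psi(e,t,F\cap T_{\le t})$ holds for some $t$ at most the greatest length in $F$.

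Choose the least $h$-extension $E_h\subseteq Y_h$ that maximizes $|J_h(F_h\cup E_h)|$. This is a bounded recursion, so $G\in\mathcal N$.

The assertion "$E$ is an $h$-extension of $F_h$ and $|J_h(F_h\cup E)|\ge j$" has the form $\varphi_e(E,F_h\cup Q_h,j)$ for one fixed $e$. Let $h'>h\ge e$ be in $H$. Then $F_{h'}\setminus F_h$ is an $h$-extension contained in $Y_{\ge h}$. Reflection and maximality give $|J_h(F_{h'})|\le|J_h(F_{h^+})|$.

The sets $J_h(F_{h'})$ increase with $h'$. Hence $(X\oplus G)'\cap[0,h)=J_h(F_{h^+})$, and $(X\oplus G)'\in\mathcal N$. ∎

## 4. Block trees

In this section $T=2^{<M}$. A *block tree* is a reflecting sequence $(Y_h)$ together with a sequence in $\mathcal N$ of nonempty sets $V_h\subseteq T_h$ such that:

- $Y_h\cup V_{h^+}\subseteq[V_h]$;
- every member of $V_h$ has an extension in $Y_h$;
- every member of $Y_h$ has at least two extensions in $V_{h^+}$.

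Restricting $H$ to an unbounded subset in $\mathcal N$ gives another block tree.

Apply Lemma 3.4 with $Q_h=V_h$ and with all finite sets in $\mathcal K$. The resulting $G$ is *perfect*: it is nonempty and each member has two incomparable extensions in $G$. Since $X\oplus G$ is tame, primitive recursion gives a tame embedding into $G$. We call this *extracting an embedding*.

**Proposition 4.1.** Let $f$ be an $X$-computable $k$-colouring of comparable pairs, and let $g:T\to k$ belong to $\mathcal N$. Let $U\in\mathcal N$ be a subtree with $|U_t|\ge\delta2^t$ for all $t$, where $\delta>0$ is rational. There is a block tree such that, for all $h\in H$ and $v\in V_h$:

- (a) $Y_h\subseteq U$;
- (b) $g$ is constant on $Y_h\cap[v]$;
- (c) for each $\sigma\prec v$, the function $f(\sigma,\cdot)$ is constant on $Y_{\ge h}\cap[v]$.

*Proof.* **Step 1: a limiting measure.** A *$t$-sample* is a set $C\subseteq T_s\cap[U_t]$, for some $s\ge t$, with $|C|\ge\delta2^s$. Put $\mu_C(R)=2^{-s}|R\cap C|$. The set $U_t$ is a $t$-sample, and every $t$-sample is a $t'$-sample for $t'\le t$.

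Consider the strings of length $t$ that record, for some $t$-sample $C$, the truth values of $\mu_C(W_e)\ge q$ for all codes $\langle e,q\rangle<t$ with $q$ rational. They form an infinite tree. It belongs to $\mathcal N$, because membership is a $\Sigma_1(W)$ question about the string and the finite set $U_t$.

Fix a path in $\mathcal N$, and write $\mu(W_e)\ge q$ or $\mu(W_e)<q$ according to this path. Any finite list of these assertions holds simultaneously in a single $t$-sample, for any prescribed $t$. All calculations with $\mu$ below take place in such a sample. For example, if $\mu(R\cap[\sigma])\ge q>0$, then $\sigma\in U$.

A *state* of height $h$ consists of a nonempty $V\subseteq T_h$, a $W$-index of a set $R\subseteq[V]$, and a rational $\varepsilon>0$. For each $v\in V$ we require that $\mu(R\cap[v])\ge\varepsilon$, and that $f(\sigma,\cdot)$ is constant on $R\cap[v]$ for each $\sigma\prec v$. The initial state has $h=0$, $R=T$ and $\varepsilon=\delta$.

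**Step 2: one block.** We claim that for each state there are a set $S\subseteq R$ in $W$, a finite $Y\subseteq S$ and a rational $q>0$ such that:

- $\mathrm{tp}_h(Y)=\mathrm{tp}_h(S)$;
- $g$ is constant on $Y\cap[v]$ for each $v\in V$;
- $\mu(S\cap[\sigma])\ge q$ for every $\sigma\in Y$.

By the choice of $\varphi_0$, such a $Y$ meets $[v]$ for every $v\in V$.

The *weight* of a finite antichain $B$ is $\sum_{\sigma\in B}2^{-|\sigma|}$, which is at most $1$. Write $\lambda(S)\le x$ if every finite antichain in $S$ has weight at most $x$. This is a $\Pi_1(S)$ condition.

Let $m$ bound the size of $h$-types. Choose $n_m$ with $3/n_m\le\varepsilon$, and put $n_{j-1}=3kn_j^2$. Call a triple $(e,j,l)$ *valid* if $j\le m$, $l\le n_j$, and $S=W_e$ satisfies
$$S\subseteq R,\qquad|\mathrm{tp}_h(S)|\le j,\qquad\lambda(S)\le\frac l{n_j},\qquad\mu(S\cap[v])\ge\frac2{n_j}+\frac l{n_j^2}\quad(v\in V).$$
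The valid triples form a set in $\mathcal N$. The set $R$ gives one, with $j=m$ and $l=n_m$.

Suppose the claim fails. Given a valid triple, we construct another with lexicographically smaller $(j,l)$. Write $n=n_j$. Define $c_0:S\to k+1$ in $\mathcal N$ by
$$c_0(\sigma)=\begin{cases}g(\sigma)&\text{if }\mu(S\cap[\sigma])\ge2^{-|\sigma|}/n,\\ k&\text{otherwise.}\end{cases}$$
For any $c:S\to k+1$, any finite function $\pi:V\to k$ and any $v\in V$, put
$$S^c_\pi=\bigcup_{u\in V}\big(c^{-1}(\pi(u))\cap[u]\big),\qquad S^c_v=(S\setminus[v])\cup\big(c^{-1}(k)\cap[v]\big).$$
We check that $c=c_0$ satisfies
$$|\mathrm{tp}_h(S^c_\pi)|<j\ \text{ for all }\pi,\qquad\lambda(S^c_v)\le\frac{l-1}n\ \text{ for all }v.\tag{1}$$

A finite $Y\subseteq S^{c_0}_\pi$ with $|\mathrm{tp}_h(Y)|\ge j$ would prove the claim. So the first condition holds, and $j\ge1$.

For the second, let $B\subseteq S^{c_0}_v$ be a finite antichain. Take a sample $C$ on a level above $B$ such that $\mu_C(S\cap[v])\ge2/n$, and $\mu_C(S\cap[\sigma])<2^{-|\sigma|}/n$ for all $\sigma\in B\cap[v]$. Then
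$$A=(C\cap S\cap[v])\setminus[B]$$
has weight at least $1/n$, and $A\cup B$ is an antichain in $S$. So $B$ has weight at most $(l-1)/n$. Taking $B=\emptyset$ shows $l\ge1$.

Condition (1) is $\Pi_1(X\oplus S)$. By Fact 3.1, some $c$ in $W$ satisfies it. There are two cases.

- Suppose $\mu(c^{-1}(k)\cap[v])\ge2/n+(l-1)/n^2$ for some $v$. Then $S^c_v$ is valid with parameters $(j,l-1)$.
- Otherwise, each $v$ has a least colour $\pi(v)<k$ with $\mu(c^{-1}(\pi(v))\cap[v])\ge1/(kn^2)=3/n_{j-1}$. Then $S^c_\pi$ is valid with parameters $(j-1,n_{j-1})$.

In both cases the new triple is bounded by a primitive recursive function of the old one, with parameters $h,k,n_0$. This contradicts Lemma 3.2 for the rank $j(n_0+1)+l$. The claim follows.

**Step 3: the next state.** Take any $h'$ above the lengths in $Y$ with $2^{-h'}<q/2$. Put
$$V'=\{w\in T_{h'}:\mu(S\cap[w])\ge q2^{-h'-1}\}.$$
Each $\sigma\in Y$ has two extensions in $V'$. Otherwise a sample would give $q\le\mu_C(S\cap[\sigma])\le2^{-h'}+q/2<q$.

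For $w\in V'$, partition the nodes $\tau\in S\cap[w]$ according to $(f(\sigma,\tau))_{\sigma\prec w}$. Keep one part of measure at least $\varepsilon'=q2^{-h'-1}k^{-h'}$. The union $R'\subseteq S$ of the chosen parts gives a state $(V',R',\varepsilon')$ of height $h'$.

This transition is $\Sigma^0_1$ in $\mathcal N$, so Lemma 3.3 applies. In the resulting run we have $Y_h\subseteq Y_{\ge h}\subseteq S_h\subseteq R_h$. Reflection and (a)–(c) follow. ∎

Call $f$ *locally constant* if, for each $\sigma$, the function $f(\sigma,\cdot)$ is constant on $[w]$ for all sufficiently long $w\succ\sigma$. Call $f$ *stable* if that constant depends only on $\sigma$. We then call it the *limit* at $\sigma$.

**Proposition 4.2.** Let $f$ be an $X$-computable, locally constant $k$-colouring. There is a block tree such that $f(\sigma,\cdot)$ is constant on $[V_{h^+}]\cap[\sigma]$ for every $\sigma\in Y_h$.

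*Proof.* Put $b(j)=1+\sum_{i<j}(i+1)k$. We first prove a finite statement.

$(\dagger)$ Let $s>b(d)$, and let $c(\sigma,z)<k$ be given for $\sigma\prec z\in T_s$. There are an embedding $\kappa:T_{\le d}\to T$ with $|\kappa(u)|\le b(|u|)$, and nodes $z_u\in T_s\cap[\kappa(u)]$ for $u\in T_d$, such that $c(\kappa(u'),z_u)$ depends only on $u'$ when $u'\preceq u$.

Let $\varepsilon_j=(2k)^{-j}$. Along with $\kappa(u)$ we choose a set $Z_u\subseteq T_s\cap[\kappa(u)]$ of relative density at least $\varepsilon_{|u|}$. Start with the root and $T_s$.

For $|u|=j$, take a largest colour class $Z'_u$ of $c(\kappa(u),\cdot)$ on $Z_u$. Its relative density is at least $2\varepsilon_{j+1}$. If $j=d$, choose $z_u\in Z'_u$.

If $j<d$, consider the extensions of $\kappa(u)$ by $(j+1)k$ bits. Since $2^{-(j+1)k}\le\varepsilon_{j+1}$, the set $Z'_u$ has relative density at least $\varepsilon_{j+1}$ above two of them. Take these as $\kappa(u0)$ and $\kappa(u1)$, and restrict $Z'_u$ to their cones. This proves $(\dagger)$.

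A *state* of height $h$ now consists of a nonempty $V\subseteq T_h$, a number $n$, and a $W$-index of the graph of a family of embeddings
$$\iota_v:T\to[v]\quad(v\in V),\qquad|\iota_v(u)|\le b^{(n)}(|u|).$$
Because of the bound, being a state is $\Pi_1(W)$. The *range* of a state is the union of the ranges of its embeddings. It is computable from their graph, as $|\iota_v(u)|\ge|u|$. Start with the identity at height $0$.

Given a state, apply Lemma 3.2 to the states with the same $V$ whose range $S$ lies inside the given range. Use the rank $|\mathrm{tp}_h(S)|$. For a suitable $\beta$, we obtain a state with the following property.

$(\ddagger)$ For some $d$, every family of embeddings $\kappa_v:T_{\le d}\to T$ with $|\kappa_v(u)|\le b(|u|)$ satisfies $\mathrm{tp}_h\big(\bigcup_v\iota_v\kappa_v(T_{\le d})\big)=\mathrm{tp}_h(S)$.

Indeed, suppose $(\ddagger)$ fails. Consider the $\Pi_1$ condition that $(\kappa_v)$ is a family of embeddings of all of $T$, with this bound, whose composites $\iota_v\kappa_v$ have a range of smaller type. Its tree is infinite. Fact 3.1 supplies such a family. The composites form a state with parameter $n+1$, smaller rank and primitive recursively bounded code, contrary to our choice.

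Fix $d$ as in $(\ddagger)$. By $\mathrm B\Sigma_2(X)$, choose $s>b(d)$ beyond the local constancy thresholds of all $\iota_v(\sigma)$ with $|\sigma|\le b(d)$. Apply $(\dagger)$ to each colouring $f(\iota_v(\sigma),\iota_v(z))$, obtaining $\kappa_v$ and $z_{v,u}$. Put $Y=\bigcup_v\iota_v\kappa_v(T_{\le d})$.

Take any sufficiently large $h'$. For $v\in V$, $u\in T_d$ and $a<2$, let $x$ be the string $z_{v,u}\,a\,0^{h'}$. Put $w=\iota_v(x){\upharpoonright}h'$ into $V'$, and set $\iota'_w(y)=\iota_v(xy)$. These nodes $w$ are distinct. They form a state with parameter $n+s+1+h'$ and range inside $S$.

Each $\sigma\in Y$ has two extensions in $V'$. By $(\dagger)$ and the choice of $s$, the function $f(\sigma,\cdot)$ is constant on $[V']\cap[\sigma]$. Now apply Lemma 3.3. Reflection follows from $(\ddagger)$. ∎

**Corollary 4.3.** For every $X$-computable $k$-colouring $f$ there is a tame embedding $\iota$ such that $f(\iota(\cdot),\iota(\cdot))$ is stable.

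*Proof.* Apply Proposition 4.1 with $g$ constant and $U=T$, and extract an embedding $\iota_1$. By (c), the pullback of $f$ is locally constant. Apply Proposition 4.2 to this pullback over $X\oplus\iota_1$, and extract $\iota_2$. Take $\iota=\iota_1\iota_2$. ∎

## 5. Tame solutions

By Corollary 4.3, after enlarging $X$ we may assume that a given colouring $f$ is stable. Its limit $g$ is $\Delta_2(X)$, so it belongs to $\mathcal N$.

**Proposition 5.1.** Every $X$-computable instance of $\mathsf{TEM}_{<\infty}$ has a tame solution.

*Proof.* Apply Proposition 4.1 to the stable colouring $f$, its limit $g$, and $U=T$. Each set $Y_{\ge h}\cap[v]$ with $v\in V_h$ is unbounded. So (c) gives $f(\sigma,\tau)=g(\sigma)$ whenever $\sigma\prec\tau$ lie in different blocks $Y_h$.

Use Lemma 3.4 with $Q_h=V_h$, taking for $\mathcal K$ the finite sets on which $f$ is fallow. To check its hypothesis, add to $F_h$ one node from each $Y_h\cap[v]$. In a new triple $\sigma\prec\tau\prec\rho$, only $\rho$ is new.

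- If $\sigma$ and $\tau$ lie in different blocks, then $f(\sigma,\rho)=g(\sigma)=f(\sigma,\tau)$.
- If they lie in the same block, then (b) gives $f(\sigma,\rho)=g(\sigma)=g(\tau)=f(\tau,\rho)$.

So the lemma applies. It gives a tame perfect set on which $f$ is fallow. ∎

**Lemma 5.2.** If $\mathcal N\models\mathsf{RT}^1_k$, then every $\gamma:M\to k$ in $\mathcal N$ is constant on an unbounded set $Z$ with $X\oplus Z$ tame.

*Proof.* Apply Proposition 4.1 with $g(\sigma)=\gamma(|\sigma|)$. Let $v_h$ be the leftmost node of $V_h$. These nodes form a chain. By $\mathsf{RT}^1_k$, restrict $H$ to an unbounded set on which the colour of $Y_h\cap[v_h]$ is constant. Apply Lemma 3.4 with $Q_h=\{v_h\}$, and let $Z$ be the set of lengths in $G$. ∎

Under the same hypothesis, $\mathsf{RT}^2_k$ has tame solutions. Stabilize the colouring by lengths, follow one branch, apply Lemma 5.2 to the limit, and thin out computably using $\mathrm B\Sigma_2$.

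Now let $T$ be any tree without leaves, given with its sequence of finite levels. A set $G\subseteq T$ is *branching* if, whenever $n<n'$ are consecutive lengths of nodes in $G$, every immediate successor of a node in $G\cap T_n$ has an extension in $G\cap T_{n'}$.

The principle $\mathsf{HL}_k$ says that every $k$-colouring of such a tree has an unbounded monochromatic branching set. By recursively discarding nodes, such a set can be thinned to a strong subtree. In particular, we may assume that each node at level $n'$ extends one at level $n$.

**Lemma 5.3.** $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ proves $\mathsf{HL}_2$.

*Proof.* This is the usual density argument. Call colour $i$ *dense above $\sigma$* if, for every $n\ge|\sigma|$, there is a level on which every node of $T_n\cap[\sigma]$ has an extension of colour $i$. In that case recursion gives a solution.

If colour $1$ is dense above no node, then every node has extensions of colour $0$ on all sufficiently high levels. By $\mathrm B\Sigma^0_2$, colour $0$ is then dense above the root. ∎

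**Proposition 5.4.** Every $X$-computable instance of $\mathsf{TT}^2_k$ has a tame solution in each of the following cases:

1. $\mathcal N\models\mathsf{WKL}_0+\mathsf{HL}_k$;
2. $k=2$ and $\mathcal N\models\neg\mathrm I\Sigma^0_1$.

*Proof.* Assume $f$ is stable with limit $g$. It suffices to find a perfect $G$, with $X\oplus G$ tame, on which $g$ has a constant value $i$. Indeed, given a finite chain in $G$, $\mathrm B\Sigma_2(X)$ shows that every sufficiently long extension has $f$-colour $i$ with each member of the chain. An $X\oplus G$-computable recursion then gives a homogeneous embedding.

Apply Proposition 4.1 to $g$, with $U=2^{<M}$.

*Case 1.* By $\mathrm I\Sigma^0_1$, the set $H$ has order type $M$. So the $V_h$ are the levels of a finitely branching tree without leaves. Colour $v\in V_h$ by the value of $g$ on $Y_h\cap[v]$.

By $\mathsf{HL}_k$ there is a monochromatic branching set, with levels $Q_h\subseteq V_h$ for $h$ in an unbounded $H'\subseteq H$, such that the sets $[Q_h]$ decrease. Apply Lemma 3.4 over $H'$, with all finite sets in $\mathcal K$. The resulting $G$ is $g$-homogeneous.

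Each $\sigma\in G\cap Y_h$ has two extensions on the next level of the tree $(V_h)_{h\in H}$. Both extend to the next selected level, and from there to members of $G$. So $G$ is perfect.

*Case 2.* Since $\mathrm I\Sigma^0_1$ fails, $\mathcal N$ contains an unbounded set whose order type is a proper cut [FKWY, §2]. Keep only the first member of $H$ above each of its elements. Then $s(n)=|H\cap[0,n]|$ is bounded by some $b\in M$.

Extract an embedding $\iota_1$. By (b),
$$u\preceq u'\ \text{ and }\ s(|\iota_1u|)=s(|\iota_1u'|)\quad\Longrightarrow\quad g(\iota_1u)=g(\iota_1u').$$
Consequently the trees
$$U^p=\{z:\forall u\preceq z\ \ g(\iota_1u)=p(s(|\iota_1u|))\},\qquad p:[0,b]\to2,$$
cover $2^{<M}$. On each level, one of them has density at least $2^{-b-1}$. The density of a tree is nonincreasing in the level. So $\mathrm B\Sigma^0_1$ in $\mathcal N$ gives a single $p$ that works on all levels.

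Apply Proposition 4.1 over $X\oplus\iota_1$ with $U=U^p$, and extract $\iota_2$. Then $\iota=\iota_1\iota_2$ satisfies $g(\iota u)=p(s(|\iota u|))$. After a further thinning, computable in $\iota$, we may assume that $|u|<|u'|$ implies $|\iota u|<|\iota u'|$.

Call $n$ *mixed* if $s(|\iota u|)$ is not constant on the strings $u$ of length $n$. Below any bound there are at most $b$ mixed numbers. Put $\gamma(n)=2$ if $n$ is mixed, and $\gamma(n)=g(\iota(0^n))$ otherwise.

Lemma 5.2, applied over $X\oplus\iota$ with three colours, gives an unbounded homogeneous $Z$. By $\mathrm I\Sigma_1(Z)$, it has more than $b$ elements, so its colour is not $2$. Hence $\{\iota u:|u|\in Z\}$ is the required perfect set. ∎

## 6. The Halpern–Läuchli theorem with many colours

**Proposition 6.1.** Every $X$-computable instance $(T,c)$ of $\mathsf{HL}_k$ has a tame solution.

*Proof.* **Step 1: a range of levels on which types do not change.** Fix $h$. A *vector* is a family $q=(q_v)_{v\in T_h}$ of nodes of a common length $|q|$, with $q_v\succeq v$. Order vectors coordinatewise, and put $[q]=\bigcup_v[q_v]$.

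Let $r(q)=|\mathrm{tp}_h([q])|$. Let $r(q,l)$ count the members of this type realized in $[q]\cap T_{<l}$ with a $\Sigma_1$ witness below $l$. The function $r(q,l)$ is $X$-computable and increases to $r(q)$ as $l$ grows.

Put $m=k|T_h|$. Call $(p,l_0,\dots,l_m)$ *$j$-rich* if $|p|=l_0<\dots<l_m$ and
$$r(q,l_{t+1})\ge j\quad\text{for all }t<m\text{ and all }q\succeq p\text{ of length }l_t.$$
We claim that some $(p,\vec l\,)$ is $r(p)$-rich.

Otherwise $j$-richness always implies $r(p)\ge j+1$. So there is an increasing $X$-computable function $B$, with $B(x)>x$, such that $r(p,B(l_m))\ge j+1$ for every $j$-rich tuple. Put $n_0=1$ and $n_{j+1}=mn_j+1$. By $\Pi_1(X)$-induction on $j$,
$$\forall p\quad r\big(p,B^{(n_j)}(|p|)\big)\ge j.$$
For the induction step, the levels $l_t=B^{(tn_j)}(|p|)$ form a $j$-rich tuple. Since the size of types is bounded, this is a contradiction.

Being $r(p)$-rich is decidable in $\mathcal N$. Lemma 3.3 therefore gives an unbounded $H$, with as large a minimum as we wish, and for each $h\in H$ such a tuple with $l_m\le h^+$.

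**Step 2: coherent colours.** For each $h\in H$ we want a colouring $\gamma_h:T_h\to k$, a vector $q^h$, and a number $L_h$ with $|q^h|<L_h\le h^+$, such that:

1. $\mathrm{tp}_h([q^h]\cap T_{<L_h})=\mathrm{tp}_h([q^h])$;
2. every node of length $L_h$ above $q^h_v$ has an extension $w\in T_{h^+}$ with $\gamma_{h^+}(w)=\gamma_h(v)$;
3. for each $i<k$ there is a level below $L_h$ on which every $q^h_v$ with $\gamma_h(v)=i$ has an extension of $c$-colour $i$.

These data are bounded, and the conditions are decidable in $\mathcal N$. By König's lemma it suffices to satisfy them for all $h$ below a given $h^*\in H$.

Set $\gamma_{h^*}=c{\upharpoonright}T_{h^*}$ and work downwards. We maintain that each $v\in T_h$ has an extension in $T_{h^*}$ of $c$-colour $\gamma_h(v)$.

Given $\gamma_{h^+}$, let $\Gamma(\tau)$ be the set of its values on $T_{h^+}\cap[\tau]$. Start with $q=p$, the vector of the rich tuple for $h$. If $q$ has length $l_t$ and some extension of length $l_{t+1}$ has smaller $\sum_v|\Gamma(q_v)|$, move to that extension. The sum is positive and at most $m$, so we stop at some $t<m$.

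At this point, every $\tau\succeq q_v$ of length $l_{t+1}$ has $\Gamma(\tau)=\Gamma(q_v)$. Put $q^h=q$, $L_h=l_{t+1}$ and $\gamma_h(v)=\min\Gamma(q_v)$.

Condition 2 holds by construction. Condition 1 follows from $r(q,l_{t+1})\ge r(p)\ge r(q)$.

By the invariant for $h^+$, each $q_v$ has an extension in $T_{h^*}$ of colour $\gamma_h(v)$. This preserves the invariant. It also shows that, for $P=\gamma_h^{-1}(i)$, some finite $E\subseteq[q]$ satisfies: "all nodes of $E$ have the same length and colour $i$, and $E$ meets $[v]$ for each $v\in P$." We chose $\min H$ large, so we may assume that it exceeds $k$ and the index of this formula. Condition 1 then gives condition 3.

**Step 3: extraction.** Choose $v_0\in T_{\min H}$. Put $i=\gamma_{\min H}(v_0)$ and $Q_{\min H}=\{v_0\}$. Define
$$Y_h=[q^h]\cap[Q_h]\cap T_{<L_h},\qquad Q_{h^+}=\{w\in T_{h^+}\cap[q^h]\cap[Q_h]:\gamma_{h^+}(w)=i\}.$$
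The sets $Q_h$ are nonempty by condition 2. Since $Y_{\ge h}\subseteq[q^h]\cap[Q_h]$, condition 1 shows that $(Y_h)$ is reflecting.

Let $\mathcal K$ consist of the finite branching sets of colour $i$. By condition 3, $Y_h$ contains a set $E$ of colour $i$, lying on one level, that meets $[v]$ for each $v\in Q_h$. By condition 2 at the preceding member of $H$, every immediate successor of a longest node of $F_h$ extends to $Q_h$, and hence to $E$. So $E$ is an $h$-extension of $F_h$, and Lemma 3.4 gives a tame solution. ∎

## 7. Proofs of Theorems A and B

**The basis theorems.** Work in a model of $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ with $X\ll^2Z$. By [FKWY, §4], there is an infinite $\Delta_2(X)$ binary tree whose paths code models $(M,\mathcal N)\models\mathsf{WKL}_0^*$ containing $X'$. Take a $\Delta_2(Z)$ path. Then $X$ is tame, and every member of $\mathcal N$ is $\Delta_2(Z)$.

If $X\oplus G$ is tame, then every infinite $\Delta_2(X\oplus G)$ binary tree lies in $\mathcal N$ and has a path there. So every tame solution $G$ is $\Delta_2(Z)$ and satisfies $X\oplus G\ll^2Z$.

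Propositions 5.1 and 6.1 now give the basis theorems in Theorem A. If $\mathrm B\Sigma_3(Z)$ holds, then $\mathcal N\models\mathsf{WKL}_0+\mathrm B\Sigma^0_2$, so Lemma 5.3 and Proposition 5.4(1) apply. If $\mathrm I\Sigma_2(X)$ fails, then $\mathcal N\models\neg\mathrm I\Sigma^0_1$, so Proposition 5.4(2) applies. This proves B(1).

**Conservation.** It suffices to take a set $X$ in a countable model of the base theory, and to find a model of the stronger theory that has the same first-order part $M$ and contains $X$.

Suppose $X$ is tame in some $\mathcal N$, and that certain problems have tame solutions over every tame set. By bookkeeping, build an external $\omega$-chain of tame sets
$$X=X_0\le_TX_1\le_T\cdots$$
that eventually solves every instance computable in a member of the chain. Fact 3.1 lets us include weak König's lemma. The sets computable in some $X_n$ satisfy $\mathsf{WKL}_0+\mathrm B\Sigma^0_2$ and the chosen principles. It remains to choose $\mathcal N$.

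Assume $\mathrm B\Sigma_2(X)$. The $\Delta_2(X)$ sets form a countable model of $\mathsf{RCA}_0^*$. By Simpson and Smith [SS], it extends to some $(M,\mathcal N)\models\mathsf{WKL}_0^*$, in which $X$ is tame. Propositions 5.1 and 6.1, with the remark after Lemma 5.2, complete the proof of Theorem A.

Assume $\mathrm B\Sigma_3(X)$. Then $\mathrm B\Sigma_2(X')$ holds. Apply the construction just given to $X'$, obtaining
$$(M,\mathcal N)\models\mathsf{WKL}_0+\mathsf{HL}_{<\infty},\qquad X'\in\mathcal N.$$
The set $X$ is tame in this model, and Proposition 5.4(1) applies to every $k\in M$. This proves B(2).

Finally, take a model of the base theory in B(3). If it satisfies $\mathrm B\Sigma^0_3$, use B(2). Otherwise $\mathrm I\Sigma^0_2$ fails, and we may enlarge $X$ so that $\mathrm I\Sigma_2(X)$ fails. The Simpson–Smith model $\mathcal N$ then satisfies $\neg\mathrm I\Sigma^0_1$, and Proposition 5.4(2) applies. This proves B(3). ∎
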